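\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}

\begin{document}
\title[On non-monotone temperature profiles]{On the linear stability of
non-monotone temperature profiles in Couette flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of Zillinger's theorem that Couette
flow with a temperature profile $T(y)$ is linearly stable for the
two-dimensional Boussinesq equations with vertical viscosity $\nu$ and no
thermal diffusion, provided $T'$ is small compared to $\nu^{1/3}$. We take
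the supremum in time at each frequency before integrating over frequencies.
The theorem then reduces to two one-dimensional integrals and Young's
convolution inequality.

The argument needs a weaker hypothesis on $T$ than the original one and gives
the optimal amplification factor $\nu^{-1/3}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

A buoyant incompressible fluid with vertical viscosity $\nu>0$ and without
heat conduction is described by the Boussinesq equations
\begin{align*}
  \dt v+v\cdot\nabla v+\nabla P&=\nu\p_y^2v+\theta e_2,\\
  \dt\theta+v\cdot\nabla\theta&=0,\\
  \nabla\cdot v&=0
\end{align*}
for the velocity $v$, pressure $P$ and temperature $\theta$ on $\T\times\R$.
Couette flow $v=(y,0)$ together with any profile $\theta=T(y)$ is a steady
state. If we linearize around it and use $x-ty$ as the new horizontal
variable, the perturbations of the vorticity and the temperature solve
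\begin{align}
  \label{eq:lin}
  \begin{split}
  \dt\omega&=\nu(\p_y-t\p_x)^2\omega+\p_x\theta,\\
  \dt\p_x\theta&=-T'(y)\,\p_x^2\Delta_t^{-1}\omega,
  \end{split}
\end{align}
where $\Delta_t=\p_x^2+(\p_y-t\p_x)^2$.

Most of the literature concerns constant or affine $T$. Yang and Lin
\cite{YL} treat the inviscid linear problem, and Masmoudi, Said-Houari and
Zhao \cite{MSZ} treat the viscous nonlinear problem in Gevrey classes. For
results with thermal diffusion we refer to \cite{DWZ,Z1,NZ,Kn}.

Profiles which decrease or oscillate place cold fluid above hot fluid. The
main theorem of Zillinger \cite[Theorem 1.1]{Z2} shows that they can
nevertheless be stable. It states that if $\nu>0$, $N\in\mathbb N$ and $T$
satisfy
\begin{multline}
  \label{eq:Zhyp}
  \sup_\xi\int|\mathcal F(T')(z-\xi)|
  \Big(\frac{1+|z|}{1+|\xi|}+\frac{1+|\xi|}{1+|z|}\Big)^N\\
  \times\big(1+\min(\nu^{-2/3},|z-\xi|^{2/3})\big)\,dz<\frac{\nu^{1/3}}{100},
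\end{multline}
or if $T(y)=\alpha y$ with $\alpha>-\frac1{100}\nu^{1/3}$, then there is a
constant $C$ such that all solutions of \eqref{eq:lin} obey
\begin{align}
  \label{eq:Zest}
  \|\omega(t)\|_{H^N}+\nu\|\p_x\theta(t)\|_{H^N}
  \le C\nu^{-2/3}\big(\|\omega_{in}\|_{H^N}+\nu\|\p_x\theta_{in}\|_{H^N}\big).
\end{align}
The proof in \cite{Z2} is the only one we know for non-affine $T$. It builds
an energy from two time-dependent Fourier weights and a truncated
symmetrizer, splits both unknowns into resonant and non-resonant parts, and
estimates their interactions by applying Schur's test to conjugates of $T'$.

Our aim is to prove the theorem without these tools. We write
\begin{align*}
  T'(y)=\int e^{i\eta y}\,dm(\eta),\qquad
  \|T'\|_{A^N}:=\int(1+|\eta|)^N\,d|m|(\eta),
\end{align*}
where $m$ is a finite complex measure. For $T(y)=\alpha y$ we have
$m=\alpha\delta_0$ and $\|T'\|_{A^N}=|\alpha|$.

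\begin{thm}
  \label{thm:main}
  Let $\nu>0$, $N\ge0$ and $(\omega_{in},\p_x\theta_{in})\in H^N\times H^N$.
  The solution of \eqref{eq:lin} satisfies the following bounds for all
  $t\ge0$.
  \begin{enumerate}
  \item[(i)] If
    \begin{align}
      \label{eq:hyp}
      \|T'\|_{A^N}\le\tfrac1{16}\nu^{1/3},
    \end{align}
    then
    \begin{align}
      \label{eq:est}
      \|\omega(t)\|_{H^N}+\nu^{-1/3}\|\p_x\theta(t)\|_{H^N}
      \le7\big(\|\omega_{in}\|_{H^N}+\nu^{-1/3}\|\p_x\theta_{in}\|_{H^N}\big).
    \end{align}
  \item[(ii)] If $T(y)=\alpha y$ with $\alpha\ge0$ of any size, then
    \begin{multline*}
      \|\omega(t)\|_{H^N}+\nu^{-1/3}\|\p_x\theta(t)\|_{H^N}\\
      \le\|\omega_{in}\|_{H^N}+4(\nu^{-1/3}+\nu^{-2/3})
      \big(\sqrt\alpha\,\|\omega_{in}\|_{H^N}+\|\p_x\theta_{in}\|_{H^N}\big).
    \end{multline*}
  \end{enumerate}
\end{thm}

Let us check that this contains the theorem of \cite{Z2}.
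\begin{itemize}
\item Depending on the normalization, $\mathcal F(T')$ equals $m$,
  $\sqrt{2\pi}\,m$ or $2\pi m$. In each case, setting $\xi=0$ in
  \eqref{eq:Zhyp} gives $\|T'\|_{A^N}<\frac1{100}\nu^{1/3}$. Hence
  \eqref{eq:Zhyp} implies \eqref{eq:hyp}.
\item For any weight $\lambda>0$, estimate \eqref{eq:est} implies
  \begin{multline*}
    \qquad\|\omega(t)\|_{H^N}+\lambda\|\p_x\theta(t)\|_{H^N}\\
    \le7\max\big(\lambda\nu^{1/3},\lambda^{-1}\nu^{-1/3}\big)
    \big(\|\omega_{in}\|_{H^N}+\lambda\|\p_x\theta_{in}\|_{H^N}\big).
  \end{multline*}
  The choice $\lambda=\nu$ gives \eqref{eq:Zest} with
  $C=7\max(\nu^{-2/3},\nu^2)$. The constant in \eqref{eq:Zest} has to depend
  on $\nu$: by Remark \ref{rem:sharp}, $C\ge e^{-1}\nu^{-2/3}$ even when
  $T'=0$.
\item For $\lambda=1$ and $\nu\le1$ the amplification factor is
  $7\nu^{-1/3}$. This power is optimal and improves the factor of order
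  $\nu^{-2/3}$ in \cite[Theorem 3.2]{Z2}.
\item Parts (i) and (ii) together give \eqref{eq:Zest}, with
  $C=C(\nu,\alpha)$, for all slopes $\alpha\ge-\frac1{16}\nu^{1/3}$. Part
  (ii) is needed only for large positive slopes.
\item The sign in front of $T'$ in \eqref{eq:lin} is the physical one, as in
  \cite[Section 3.2]{Z2}, while \cite[Theorem 1.1]{Z2} is printed with the
  opposite sign. Part (i) does not depend on this sign, and Remark
  \ref{rem:allslopes} covers all affine profiles under either convention.
\end{itemize}
The article \cite{Z2} also contains a nonlinear result for a different
system, with thermal diffusion and forcing, which we do not treat here.

The difficulty in \eqref{eq:lin} is that $\p_x^2\Delta_t^{-1}$ has operator
norm $1$ at all times, because some frequency is always resonant. Thus one
cannot take $H^N$ norms and then integrate the second equation in time. At a
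\emph{fixed} frequency, however, the symbol of this operator has time
integral at most $\pi$. We therefore estimate the largest amplitude reached
by each Fourier mode and take norms only afterwards. It then no longer
matters that multiplication by $T'$ couples modes with different resonant
times.

The ingredients are classical. The explicit solution of the sheared heat
equation is due to Kelvin \cite{Ke}, and the decay of the symbol is the Orr
mechanism \cite{O}. For $T'=0$ the system is solved explicitly in
\cite[Section 2.2]{Z1} and \cite[Section 2.1]{MSZ}. Norms with the supremum
in time inside the sum over frequencies are familiar from Duchon and Robert
\cite{DR} and from Chemin and Lerner \cite{CL}. Our contribution is the
observation that in such a norm the estimates for the coupled system close
directly.

The article is organized in two parts:
\begin{itemize}
\item In Section \ref{sec:model} we bound the vorticity generated by a given
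  buoyancy force, and check that the bound is sharp.
\item In Section \ref{sec:stability} we add the temperature equation. Section
  \ref{sec:affine} proves part (ii). Section \ref{sec:general} proves part
  (i) and does not use Section \ref{sec:affine}.
\end{itemize}

\subsection{Notation}
\label{sec:notation}

We set $\T=\R/2\pi\Z$ and $\phi=\p_x\theta$. The Fourier transform of $u$ is
$\tilde u(k,\xi)$, with $(k,\xi)\in\Z\times\R$. With
$\langle k,\xi\rangle=(1+k^2+\xi^2)^{1/2}$ we define
\begin{align*}
  \|g\|_N=\|\langle k,\xi\rangle^Ng\|_{L^2(\Z\times\R)},\qquad
  \|u\|_{H^N}=\|\tilde u\|_N.
\end{align*}
Convolutions act in $\xi$ only. The triangle inequality gives
$\langle k,\xi\rangle\le(1+|\eta|)\langle k,\xi-\eta\rangle$, so by Young's
inequality
\begin{align}
  \label{eq:young}
  \big\||m|*g\big\|_N\le\|T'\|_{A^N}\|g\|_N.
\end{align}

The symbols of the viscous propagator and of $\p_x^2\Delta_t^{-1}$ are
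\begin{align*}
  S(t,s)=\exp\Big(-\nu\int_s^t(\xi-kr)^2\,dr\Big),\qquad
  p(t,k,\xi)=\frac1{1+(t-\xi/k)^2},
\end{align*}
where $p=0$ for $k=0$. A solution of \eqref{eq:lin} is a pair
$\omega,\phi\in C([0,\infty);H^N)$ with
\begin{align}
  \label{eq:D1}
  \tilde\omega(t)&=S(t,0)\tilde\omega_{in}+\int_0^tS(t,s)\tilde\phi(s)\,ds,\\
  \label{eq:D2}
  \tilde\phi(t)&=\tilde\phi_{in}-\int_0^tm*(p\tilde\omega)(s)\,ds.
\end{align}
By \eqref{eq:young} and $0\le S,p\le1$, this is a linear Volterra system
with a bounded kernel whenever $\|T'\|_{A^N}<\infty$. Picard iteration
therefore gives a unique global solution. At $k=0$ both $\tilde\phi_{in}$ and
$p$ vanish, and hence so does $\tilde\phi$.

For almost every $(k,\xi)$ the right-hand sides of \eqref{eq:D1} and
\eqref{eq:D2} are continuous in $t$. Using these representatives, we define
the \emph{maximal amplitudes}
\begin{align*}
  \omega^*(t,k,\xi)=\sup_{0\le s\le t}|\tilde\omega(s,k,\xi)|,\qquad
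  \phi^*(t,k,\xi)=\sup_{0\le s\le t}|\tilde\phi(s,k,\xi)|.
\end{align*}

\section{The Model Case of a Given Buoyancy Force}
\label{sec:model}

We begin with the vorticity equation alone. Shear and viscosity make each
mode forget its forcing after a time of order $\nu^{-1/3}$, whether or not
the mode is resonant.

\begin{lem}
  \label{lem:vort}
  For any solution, all $t\ge0$ and almost every $(k,\xi)$,
  \begin{align}
    \label{eq:vort}
    \omega^*(t)\le|\tilde\omega_{in}|+\tfrac52\nu^{-1/3}\phi^*(t).
  \end{align}
\end{lem}

\begin{proof}
  For $k=0$ this follows from $\tilde\phi=0$ and $S\le1$. For $|k|\ge1$ and
  $s\le t$,
  \begin{align*}
    \int_s^t(\xi-kr)^2\,dr
    =(t-s)\Big(\xi-k\frac{t+s}2\Big)^2+\frac{k^2(t-s)^3}{12}
    \ge\frac{(t-s)^3}{12}.
  \end{align*}
  Therefore
  \begin{align*}
    \int_0^tS(t,s)\,ds\le\int_0^\infty e^{-\nu r^3/12}\,dr
    =\Gamma(\tfrac43)\,12^{1/3}\nu^{-1/3}\le\tfrac52\nu^{-1/3}.
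  \end{align*}
  By \eqref{eq:D1}, $|\tilde\omega(t)|$ is at most the right-hand side of
  \eqref{eq:vort}. Since that side is non-decreasing in $t$, it also bounds
  $\omega^*(t)$.
\end{proof}

\begin{rem}
  \label{rem:sharp}
  The factor $\nu^{-1/3}$ is attained. Let $T'=0$ and $\omega_{in}=0$, and
  let $\tilde\phi_{in}\ne0$ be supported where $|k|=1$ and
  $0\le\xi/k\le t_0:=\nu^{-1/3}$. Then $\phi$ is constant in time. On this
  support $S(t_0,s)\ge e^{-\nu t_0^3}=e^{-1}$ for $0\le s\le t_0$, so
  \eqref{eq:D1} gives
  \begin{align*}
    \|\omega(t_0)\|_{H^N}\ge e^{-1}\nu^{-1/3}\|\phi_{in}\|_{H^N}.
  \end{align*}
  In particular, \eqref{eq:Zest} requires $C\ge e^{-1}\nu^{-2/3}$.
\end{rem}

\section{Stability of the Coupled System}
\label{sec:stability}

In view of Lemma \ref{lem:vort}, it remains to control $\phi^*$.

\subsection{Affine Profiles}
\label{sec:affine}

For $T(y)=\alpha y$ the Fourier modes do not interact. When $\alpha\ge0$ we
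use the symmetrized energy from the proof of \cite[Theorem 3.1]{Z2},
multiplied by $p$. With this factor no truncation is needed.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
  Fix $k\ne0$ and $\xi$, and let $\tau=t-\xi/k$. Then
  \begin{align*}
    \dt\tilde\omega=-\nu k^2\tau^2\tilde\omega+\tilde\phi,\qquad
    \dt\tilde\phi=-\alpha p\tilde\omega,\qquad
    \dt p=-2\tau p^2.
  \end{align*}
  In the derivative of $E=\alpha p|\tilde\omega|^2+|\tilde\phi|^2$ the mixed
  terms cancel, leaving
  \begin{align*}
    \dt E=-2\Big(\frac{\tau}{1+\tau^2}+\nu k^2\tau^2\Big)
    \alpha p|\tilde\omega|^2.
  \end{align*}
  The bracket is non-negative for $\tau\ge0$. It is also non-negative for
  $\tau\le-\nu^{-1/3}$, where $\nu\tau^2\ge1/|\tau|$. On the remaining
  interval $\dt E\le\frac{2|\tau|}{1+\tau^2}E$, and this coefficient has
  integral $\log(1+\nu^{-2/3})$. Hence $E(t)\le(1+\nu^{-2/3})E(0)$, and so
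  \begin{align*}
    \phi^*(t)\le(1+\nu^{-1/3})
    \big(\sqrt\alpha\,|\tilde\omega_{in}|+|\tilde\phi_{in}|\big).
  \end{align*}
  This holds trivially for $k=0$. By Lemma \ref{lem:vort},
  $\omega^*+\nu^{-1/3}\phi^*\le|\tilde\omega_{in}|+4\nu^{-1/3}\phi^*$, and
  taking norms gives the claim.
\end{proof}

\begin{rem}
  \label{rem:allslopes}
  As noted in \cite{Z2}, every slope $\alpha\in\R$ is stable if one accepts a
  larger constant. Indeed, let $G(t)$ be the right-hand side of
  \eqref{eq:vort}. By \eqref{eq:D2},
  \begin{align*}
    G(t)\le G(0)+\tfrac52|\alpha|\nu^{-1/3}\int_0^tp(s)G(s)\,ds.
  \end{align*}
  Since $\int_0^\infty p\,ds\le\pi$, Gr\"onwall's inequality gives
  $G(t)\le\exp(8|\alpha|\nu^{-1/3})G(0)$. This bounds both $\omega^*$ and
  $\phi^*$, and so yields \eqref{eq:Zest} with $C=C(\nu,\alpha)$.
\end{rem}

\subsection{General Profiles}
\label{sec:general}

We now come to the main part of the theorem, in which $T'$ may change sign
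and the modes interact.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
  Fix $t\ge0$.

  \underline{Step 1 (the temperature):}
  At every frequency,
  \begin{align*}
    \int_0^tp(s)|\tilde\omega(s)|\,ds
    \le\omega^*(t)\int_\R\frac{d\tau}{1+\tau^2}=\pi\,\omega^*(t).
  \end{align*}
  We take absolute values in \eqref{eq:D2} and exchange the time integral
  with the convolution by Tonelli's theorem. This gives
  \begin{align}
    \label{eq:temp}
    \phi^*(t)\le|\tilde\phi_{in}|+\pi\,|m|*\omega^*(t).
  \end{align}

  \underline{Step 2 (taking norms):}
  Let
  \begin{align*}
    X=\|\omega^*(t)\|_N,\qquad Y=\nu^{-1/3}\|\phi^*(t)\|_N,
  \end{align*}
  and let $X_0,Y_0$ be the same quantities at time $0$. Note that $X$ is
  finite, since \eqref{eq:D1} gives
  $X\le X_0+\int_0^t\|\phi(s)\|_{H^N}\,ds$. We take norms in \eqref{eq:vort}
  and \eqref{eq:temp}. Using \eqref{eq:young}, \eqref{eq:hyp} and
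  $\frac\pi{16}<\frac15$, we obtain
  \begin{align*}
    X\le X_0+\tfrac52Y,\qquad Y\le Y_0+\tfrac15X.
  \end{align*}
  It follows that $X\le2X_0+5Y_0$ and $Y\le\frac25X_0+2Y_0$. Thus
  $X+Y\le7(X_0+Y_0)$, which implies \eqref{eq:est}.
\end{proof}

\begin{rem}
  The same proof gives two further statements.
  \begin{itemize}
  \item Smallness is needed only for $N=0$, which confirms an expectation
    expressed after \cite[Theorem 3.2]{Z2}. Suppose that
    $\|T'\|_{A^0}<\frac1{16}\nu^{1/3}$ and $\|T'\|_{A^N}<\infty$. By
    dominated convergence there is $\delta\in(0,1]$ with
    $\int(1+\delta|\eta|)^N\,d|m|\le\frac1{16}\nu^{1/3}$. Using the weight
    $\langle\delta k,\delta\xi\rangle^N$ in \eqref{eq:young} and in Step 2,
    we obtain \eqref{eq:est} with $7\delta^{-N}$ in place of $7$.
  \item The non-shear part $v_{\ne}$ of the velocity is square integrable in
    time. For $k\ne0$ we have
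    $|\tilde v|^2=k^{-2}p|\tilde\omega|^2\le p\,(\omega^*)^2$. Hence, under
    \eqref{eq:hyp},
    \begin{align*}
      \|v_{\ne}\|_{L^2((0,\infty);H^N)}\le\sqrt\pi\,(2X_0+5Y_0).
    \end{align*}
  \end{itemize}
\end{rem}

\end{document}
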